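# 1-perfectly orientable graphs: the K₅-minor-free case and a sharp treewidth bound

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

An orientation is *1-perfect* if every out-neighbourhood is a clique. A graph is *1-p.o.* if it has such an orientation.

### Previous work

The later literature is cited from memory.

* Skrien (1982) asked for a characterization of 1-p.o. graphs. Hartinger and Milanič [HM] showed that the class is closed under induced minors and has infinitely many minimal forbidden induced minors.
* Brešar, Hartinger, Kos and Milanič [BHKM], the source paper, characterized the 1-p.o. K₄-minor-free graphs and asked for an extension to planar graphs. I know of no such extension. They also bounded the treewidth of planar 1-p.o. graphs by 21, and asked whether the treewidth of 1-p.o. graphs is bounded in terms of the clique number ω.
* Dallard, Milanič and Štorgel answered the last question positively [DMS1]. They later obtained tree decompositions whose bags have independence number at most 3 [DMS3].
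* Minimal separators of 1-p.o. graphs are unions of two cliques (see [MPPV]). With Skodinis's bound on treewidth in terms of separator size, this gives treewidth at most about 4ω.

### Definitions

A *hole* is an induced cycle of length at least 4, and a *hole edge* is an edge of a hole. A *wheel* is a hole (the *rim*) together with a vertex adjacent to all of it (the *hub*). An *atom* is a maximal connected induced subgraph with no clique cutset.

Take a hole with vertices $z_j$ ($j\in\mathbb Z_m$), an integer $n\ge0$, and integers
$$p_1\le q_1\le p_2\le\dots\le q_n\le p_{n+1}=p_1+m,\qquad q_i-p_i\le m-2 .$$
Add vertices $x_1,\dots,x_n$, joining $x_i$ to $z_{p_i},\dots,z_{q_i}$. Add any set of edges $x_ix_{i+1}$ (with $x_{n+1}=x_1$) for which $q_i=p_{i+1}$. A **band** is a graph of this form with no clique cutset, or the octahedron. Bands are planar and have no universal vertex. Holes are bands.

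Let $F_1$ be two 4-cycles sharing an edge, and $F_2$ two 4-cycles sharing a vertex. Put
$$\mathcal F_0=\{K_{2,3},\,F_1,\,F_2,\,\overline{C_6},\,\overline{K_2+C_5}\},\qquad \mathcal F=\mathcal F_0\cup\{J,H\}.$$
The last two members of $\mathcal F_0$ are the prism and the pentagonal bipyramid. To define $J$ and $H$, start with a 4-cycle $abdc$ and two further vertices $p,q$, each adjacent to $a$ and $b$.

* For $J$, add a vertex adjacent to $p,q$.
* For $H$, add a vertex adjacent to $p,q,a$ and a vertex adjacent to $p,q,b$.

Below, "$\mathcal F$-free" and "$\mathcal F_0$-free" refer to induced minors.

A *piece* is a non-complete atom. The *core* $A^\circ$ of a wheel is its rim, and the core of a band is the band itself. A *circulation* of a piece is the restriction to its hole edges of a 1-perfect orientation of that piece. For a wheel, this is a direction of the rim.

For distinct atoms $A,B$, the set $B\setminus A$ lies in one component of $G-A$, whose neighbourhood is a clique $K(A,B)$ (Lemma 2.2). Let $W$ be a wheel piece with hub $h$ and directed rim $Z$. If $K(W,A)$ meets $Z$, it does so in a vertex or an edge. Let $e(W,A)$ be the last vertex of this intersection. Consider the following condition on a choice of circulations.

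> **(★)** Whenever $W$ is a wheel piece with hub $h$, $A$ is another piece with $h\in A^\circ$, and a path of $G-h$ from $e(W,A)$ to $u\in A^\circ$ meets $A$ only in $u$, the circulation of $A$ contains $u\to h$.

### New results

**Theorem 1.** Let $G$ be connected and K₅-minor-free.

**(a)** If $G$ has no clique cutset, the following are equivalent: $G$ is 1-p.o.; $G$ is $\mathcal F_0$-free; $G$ is complete, a wheel or a band; $G$ is a circular-arc graph.

**(b)** If no atom is a wheel, the following are equivalent: $G$ is 1-p.o.; $G$ is $\mathcal F$-free; every atom is complete, except possibly one band; $G$ arises from $K_1$ or a band by repeatedly adding simplicial vertices.

**(c)** If $G$ is $\mathcal F$-free, every piece is a wheel, except possibly one band. In general, $G$ is 1-p.o. if and only if it is $\mathcal F$-free and its pieces have circulations satisfying (★).

**(d)** $G$ is 1-p.o. if and only if all its induced minors with at most 51 vertices are. Thus only finitely many minimal forbidden induced minors are K₅-minor-free.

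This covers all planar graphs. Part (b) already contains the main theorem of [BHKM], because wheels, bands other than holes, and the members of $\mathcal F\setminus\{K_{2,3},F_1,F_2\}$ all have K₄ minors. I have not optimized the number 51 or listed all the obstructions in (d).

**Theorem 2.** Every 1-p.o. graph has a tree decomposition in which each bag is a union of two cliques and has at most $2\omega-1$ vertices. Hence its treewidth is at most $2\omega-2$ and its tree-independence number is at most 2.

Both bounds are sharp for every $\omega\ge2$. The circular-arc graph $K_{2,\dots,2}$ with $\omega$ parts has minimum degree $2\omega-2$ and is not chordal.

**Corollary 3.** Every K₅-minor-free 1-p.o. graph has treewidth at most 4. The octahedron shows that this is sharp for planar graphs.

## 2. Preliminaries

We identify induced subgraphs with their vertex sets. We write $X\to Y$ if all arcs from $X$ to $Y$ are present. Besides Kuratowski's theorem, we use these known facts.

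* The class of 1-p.o. graphs is closed under induced minors and contains no member of $\mathcal F_0$ [HM; BHKM, Theorem 2.1].
* A chordal graph has a perfect elimination ordering ending with any prescribed ordered clique (Dirac).
* Circular-arc graphs are 1-p.o. (Skrien). In a model with distinct endpoints, orient $u\to v$ if the arc of $v$ contains the clockwise end of the arc of $u$, breaking ties arbitrarily. Reflecting the model reverses every hole.

For a nonempty connected set $C$ in a 1-perfectly oriented graph, let $\operatorname{In}(C)$ be the set of vertices of $N(C)$ with an out-neighbour in $C$. Put $\operatorname{Out}(C)=N(C)\setminus\operatorname{In}(C)$. The next lemma is standard; compare [BHP].

**Lemma 2.1.** Every hole is a directed cycle. Every connected set $C$ has a unique terminal strong component $T(C)$. If $v\in\operatorname{Out}(C)$, then $N(v)\cap C$ is closed under taking out-neighbours in $C$, and $T(C)\to v$.

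*Proof.* No vertex of a hole or induced path has two out-neighbours on it. This proves the first claim. It also proves the second, since a shortest path between two terminal components would have such a vertex. For the third, if $c\to v$ and $c\to c'$ with $c,c'\in C$, then $c'$ is adjacent to $v$, so $c'\to v$. ∎

Call an induced subgraph $A$ *convex* if every component of $G-A$ has a clique as its neighbourhood. Induced paths with both ends in $A$ then lie in $A$.

**Lemma 2.2.**

1. Atoms are convex. A non-complete convex connected subgraph without a clique cutset is an atom.
2. For distinct atoms $A,B$, some component $C$ of $G-A$ has $B\subseteq N[C]$. In particular, $A\cap B\subseteq K(A,B):=N(C)$.
3. Contracting an edge not contained in a convex subgraph $A$ leaves $A$ induced and convex.
4. Every non-universal vertex of an atom lies on a hole of that atom.

*Proof.* Suppose a component of $G-A$ has nonadjacent neighbours in the atom $A$. Add to $A$ an induced path between them through that component. The result has no clique cutset, contradicting maximality.

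If $A$ is convex and an atom $B$ meets a component $C$ of $G-A$, then $B-N(C)$ is connected, so $B\subseteq N[C]$. This gives the rest of 1, and 2.

For 3, a vertex of $C$ can be merged only with a vertex of $C$ or of the clique $N(C)$.

For 4, a component of $A-N[v]$ has two nonadjacent neighbours in $A$. A shortest path between them through that component forms a hole with $v$. ∎

Under any contractions, the image of $K(A,B)$ remains a clique separating the images of $A$ and $B$.

## 3. Proof of Theorem 2

Fix $k\ge\omega(G)$ and a 1-perfect orientation $D$. A set is *small* if it is a union of two cliques and has at most $2k-1$ vertices. A nonempty connected set $C$ is *good* if $\operatorname{In}(C)$ is a clique of size at most $k-1$.

**Lemma 3.1.** If $C$ is good and $N(C)$ is not a clique, there is a nonempty $U\subseteq C$ such that $N(C)\cup U$ is small and every component of $C\setminus U$ is good.

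*Proof.* Put $X=\operatorname{In}(C)$, $Y=\operatorname{Out}(C)$ and $T=T(C)$. Since $T\to Y$, the set $Y$ is a clique. Let $P$ consist of the vertices of $X$ with no in-neighbour in $T$. Every vertex of $X\setminus P$ is complete to $Y$, so $P\neq\emptyset$.

Choose $x$ in the initial strong component of the tournament $D[P]$. Let $Z$ be the strong component of $D[C\cup P]$ containing $x$. No arc of this digraph leaves $T$, so $Z\cap T=\emptyset$. Define
$$U=\{c\in C\setminus Z: c\text{ has an in-neighbour in }Z\},\qquad W=\{w\in X\setminus P:w\to x\}.$$
As $x$ reaches $T$ through $C$, the set $U$ is nonempty. No vertex of $U$ reaches $Z$ in $D[C\cup P]$, so $Z\to U$ by Lemma 2.1. Every vertex of $X\setminus W$ lies in $Z$ or is an out-neighbour of $x$. Hence $N(C)\cup U$ is the union of the two cliques
$$(X\setminus W)\cup U\quad\text{and}\quad W\cup Y.$$

We will twice use the following observation.

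(†) If $C'\subseteq C$ and $x\notin N(C')$, then no in-neighbour of $x$ has an out-neighbour in $C'$.

**Claim 1.** Every component $C'$ of $C\setminus U$ is good.

We have $\operatorname{In}(C')\subseteq X\cup U$, and may assume that it meets $U$. Then $T(C')$ is reachable from $U$, so it cannot reach $Z$ in $D[C\cup P]$. Thus $x\notin\operatorname{Out}(C')$.

If $x\to c\in C'$, then $c\in Z$. A directed path in $C'$ from $c$ to $T(C')$ avoids $U$ and so stays in $Z$, a contradiction. Therefore $x\notin N(C')$. By (†), $\operatorname{In}(C')$ lies in the clique $(X\setminus W)\cup U$ and omits $x$. This proves the claim.

So $U$ works unless $|W\cup Y|=k$. Assume this equality. Then no vertex of $T$ is complete to $W$. Put $E=N(x)\cap T$. Since $x\to E$, this is a clique. We show that $E$ works in place of $U$.

**Claim 2.** $E\ne\emptyset$, and no vertex of $T\setminus E$ is complete to $E$.

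Since $W\to x$, every arc from $W$ to $T$ ends in $E$. Call a subset of $T$ *closed* if it contains all out-neighbours in $T$ of its members. The only nonempty closed set is $T$.

Choose a minimal $W_0\subseteq W$ with no common neighbour in $T$. Every vertex of $W$ has a neighbour in $T$, so $|W_0|\ge2$.

(i) *For each $w\in W_0$, some $e_w\in E$ is complete to $W_0-w$.* Otherwise all common neighbours of $W_0-w$ in $T$ point to all of $W_0-w$. They then form a nonempty closed set, which contains a neighbour of $w$. This contradicts the choice of $W_0$.

(ii) *If $w'\to w$ in $W_0$, then $e_w\to w'$.* Indeed, $e_w$ is not adjacent to $w$, and $w',w,e_{w'},e_w$ is a hole, hence directed.

(iii) *$D[W_0]$ is strong.* Otherwise partition it into nonempty sets $W_1\to W_2$. A vertex of $T$ complete to $W_1$ has no in-neighbour in $W_1$, since it would then be complete to $W_2$. These vertices therefore form a nonempty closed set. But this set omits $e_w$ for $w\in W_1$.

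(iv) *Every vertex of $T$ has a neighbour in $W_0$.* By (iii) and Lemma 2.1, a vertex of $T$ with a neighbour in $W_0$ has an out-neighbour there. So these vertices form a nonempty closed set.

By (i), $E\neq\emptyset$. Suppose $t\in T\setminus E$ is complete to $E$. If $t$ is adjacent to $w\in W_0$, then $t\to w$, which forces $e_w\to t$. By (ii), $t$ is adjacent to every in-neighbour of $w$ in $W_0$. Now (iii) and (iv) make $t$ complete to $W_0$. This contradiction proves Claim 2.

The set $N(C)\cup E$ is small, being the union of the cliques $X$ and $Y\cup E$, with $|X|\le k-1$. Let $C'$ be a component of $C\setminus E$. If $\operatorname{In}(C')\subseteq X$, it is good. Otherwise $E$ has an arc into $C'$, so $T(C')\subseteq T\setminus E$. In particular, $x\notin\operatorname{Out}(C')$.

Suppose $x\to c\in C'$. Then $c\notin T$ and $c$ is complete to $E$. Follow a directed path in $C'$ from $c$ until it first meets $T$. A vertex of $C\setminus T$ that is complete to $E$ points to all of $E$, so its successor is also complete to $E$. The last vertex of the path contradicts Claim 2.

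Thus $x\notin N(C')$. By (†), $\operatorname{In}(C')\subseteq N^+(x)$, so $C'$ is good. ∎

We now prove, by induction on $|V(G)|$, that $G$ has a tree decomposition with small bags. We may assume $G$ is connected and not complete.

For every good $C$ with $N[C]\ne V(G)$, the graph $G[N[C]]$ has such a decomposition with $N(C)$ contained in a bag. To see this, use a second induction, on $|C|$. If $N(C)$ is a clique, apply the outer induction, since every clique lies in a bag. Otherwise take the bag $N(C)\cup U$ from Lemma 3.1 and attach the decompositions for the components of $C\setminus U$.

Finally, take an inclusion-minimal cutset $S$. Distinct components $C,C'$ of $G-S$ have $N(C)=N(C')=S$, and
$$\operatorname{In}(C)\subseteq\operatorname{Out}(C')\subseteq N^+(t)\qquad(t\in T(C')).$$
So all components are good. Join their decompositions at bags containing $S$. ∎

## 4. Graphs without clique cutsets

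We prove Theorem 1(a). Complete graphs, wheels and the octahedron are circular-arc graphs. For any other band, represent $z_j$ by $[j,j+1]\subset\mathbb R/m\mathbb Z$. Represent the $x_i$ by disjoint arcs in cyclic order, with $x_i$ starting inside $z_{p_i}$ and ending inside $z_{q_i}$. Then extend $x_i$ to meet $x_{i+1}$ if they are adjacent.

It remains to show that a non-complete, K₅-minor-free, $\mathcal F_0$-free graph $G$ without a clique cutset is a wheel or a band.

For every clique $K$, the graph $G-K$ is connected and has neighbourhood $K$. Hence $G$ has no $K_4$, as that would give a K₅ minor. We also use this property of graphs with no $K_{2,3}$ induced minor:

**(I)** If a connected set $C$ is disjoint from a hole $Z$, then $N(C)\cap Z$ is empty, a path, or all of $Z$.

Otherwise take $p,q$ in different components of $Z-N(C)$. Contracting $C$ and the two paths of $Z-\{p,q\}$ gives $K_{2,3}$.

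**Step 1: $G$ is planar.** Otherwise it contains a subdivision of $K_{3,3}$, with branch vertices $a_i,b_j$. Cutting each of its nine paths at one edge gives connected sets $A_i\ni a_i$ and $B_j\ni b_j$.

If each side has two adjacent sets, merging the remaining two sets gives a K₅ minor. So on one side the sets are pairwise nonadjacent. On the other side they are pairwise adjacent, since $K_{2,3}$ is excluded.

Moving one cut by one vertex leaves two sets on each side unchanged. Thus the same side, say the $A_i$, is pairwise adjacent for all choices of cuts. Taking $A_i=\{a_i\}$ shows that $a_1a_2a_3$ is a triangle. Its deletion leaves $G$ connected, so we can enlarge the $B_j$ until two are adjacent. This gives a K₅ minor, a contradiction.

Embed $G$ in the sphere. As there is no clique cutset, every face is bounded by an induced cycle and every triangle bounds a face. In particular:

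**(II)** A vertex complete to a hole has no other neighbours.

**Step 2: triangulations.** Suppose all faces are triangles. Then each $N(v)$ is a hole. For each vertex of this hole, its neighbours outside $N[v]$ form a nonempty path in rotation order, and the paths of consecutive vertices meet. So one component of $G-N[v]$ is adjacent to all of $N(v)$.

If $\deg v\ge5$, contraction gives the pentagonal bipyramid. Hence $G$ is 4-regular, and Euler's formula shows that it is the octahedron.

**Step 3: a facial hole.** Now let the hole $Z$ bound a face. If a vertex is complete to $Z$, then $G$ is a wheel. Assume there is no such vertex. For $v\notin Z$, the set $I(v)=N(v)\cap Z$ is then empty or a path. Each edge of $Z$ lies in at most one triangle, and inner vertices of $I(v)$ have degree 3.

*Claim.* Let $x,y\in N(Z)$ be the distinct ends of an induced path $P$ whose interior avoids $N[Z]$. Then $xy$ is an edge and $I(x)\cap I(y)\ne\emptyset$.

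First suppose $I(x)\cap I(y)=\emptyset$. By (I), there are adjacent $z\in I(x)$ and $z'\in I(y)$. Contract $P$ to an edge $xy$.

* If both paths $I(x),I(y)$ are single vertices, we obtain $F_1$.
* If neither is a single vertex, we obtain the prism.
* Otherwise, say $I(y)=\{z'\}$ and $I(x)$ has a second end $z''$. The path of $Z-z$ from $z'$ to $z''$ forms a hole with $x,y$. The vertex $z$ is adjacent to $x,z'$, but to neither neighbour of $z'$ on this hole. This contradicts (I).

Now suppose $z\in I(x)\cap I(y)$ and $x,y$ are nonadjacent. Then $P+z$ is a hole, and $z$ is an end of both $I(x)$ and $I(y)$. A second common vertex would be nonadjacent to $z$ and would give $K_{2,3}$, so there is none.

If both paths are nontrivial, join their other ends by a path in $Z-z$. Together with $P$ this forms a hole. By (I), $z$ is complete to the joining path, which is impossible because that path contains an edge of $Z$. So assume $I(y)=\{z\}$.

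* If $|I(x)|=1$, we obtain $F_2$.
* If $|I(x)|=2$, contracting $x$ into its other neighbour on $Z$ leads to $F_1$.
* If $|I(x)|\ge3$, replace the interior of $I(x)$ in $Z$ by $x$. This hole and $P+z$ give $F_1$.

The claim follows.

A component of $G-N[Z]$ would have two nonadjacent neighbours, contrary to the claim. So $N[Z]=V(G)$. List the edges leaving $Z$ in their cyclic order in the embedding. Those with a given outer end are consecutive, because triangles are faces. If $x,y\notin Z$ are adjacent, the claim gives a face $xyz$ with $z\in Z$, so $xz,yz$ are consecutive at $z$. This is the description of a band. ∎

**Proof of Corollary 3.** Every atom is $K_4$ or has clique number at most 3. By Theorem 2 it has treewidth at most 4. Gluing along cliques preserves this bound. ∎

## 5. At most one band

Neither $J$ nor $H$ is 1-p.o. In both graphs, each of $a,b$ lies on a hole in which its neighbours are $p,q$. Each therefore has an out-neighbour in $\{p,q\}$. This forces $c\to a$ and $d\to b$, so the hole $abdc$ is not directed. Hence 1-p.o. graphs are $\mathcal F$-free.

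**Lemma 5.1.** In a connected, K₅-minor-free, $\mathcal F$-free graph, at most one atom is a band.

*Proof.* Suppose $Q_1,Q_2$ are two such atoms. Contract edges belonging to neither for as long as possible. By Lemma 2.2, the result consists of $Q_1,Q_2$ glued along a nonempty clique $K$, and $|K|\le3$.

The *trace* of a hole is its intersection with $K$. Every vertex of $K$ lies in a trace from each $Q_i$. No nonempty trace occurs on both sides, since that gives $F_1$ or $F_2$. If all nonempty traces had size 2, the two sides would share one. So we may assume that a hole $Z_a$ of $Q_1$ has trace $\{a\}$, and a hole $Z$ of $Q_2$ has trace $\{a,b\}$.

Suppose $b$ is not complete to $Z_a$. By (I), its neighbours on $Z_a$ form a path $I$ containing $a$.

* If $I=\{a\}$, we obtain $F_2$.
* If $I=\{a,p\}$, contracting $bp$ leads to $F_1$.
* If $|I|\ge3$ and $a$ is an end of $I$, then $Q_1$ has a hole with trace $\{a,b\}$.
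* If $a$ is inside $I$, contract the two parts of $I-a$ and the path $Z_a-I$. Shortening $Z$ gives $J$.

So $b$ is complete to $Z_a$. By (II), $N_{Q_1}(b)=Z_a$, and hence $K=\{a,b\}$. A hole $Z_b$ of $Q_1$ through $b$ has trace $\{b\}$, and the same argument gives $N_{Q_1}(a)=Z_b$.

The holes $Z_a,Z_b$ meet exactly in the two common neighbours $p,q$ of $a,b$ in $Q_1$. No edge joins the paths $Z_a-\{a,p,q\}$ and $Z_b-\{b,p,q\}$, as it would give a hole with trace $\{a,b\}$. Contracting these paths and shortening $Z$ gives $H$, a contradiction. ∎

**Proof of Theorem 1(b).** The first condition implies the second, and the second implies the third by (a) and Lemma 5.1.

Assume the third. If there is no band, $G$ is chordal. Otherwise all holes lie in the band $Q$. For each component $C$ of $G-Q$, the graph $G[N[C]]$ is then chordal, and has a perfect elimination ordering ending with $N(C)$. This gives the fourth condition.

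Finally, bands are 1-p.o., and a new simplicial vertex can point to all its neighbours. ∎

## 6. Attaching wheels

Let $G$ be connected, K₅-minor-free and $\mathcal F$-free. By Sections 4 and 5, its pieces are wheels and at most one band.

An edge is a hole edge of at most one piece. Indeed, if holes of distinct pieces $A,B$ share an edge, each meets $K(A,B)$ in exactly that edge, and together they give $F_1$. So the circulations can be chosen independently.

**Lemma 6.1.** Suppose the cores of distinct pieces $A,B$ are joined by a path containing no hub of $A$ or $B$. Then one of them is a wheel whose hub lies in the core of the other. Moreover, if $B$ has hub $h\in A^\circ$, then $A^\circ-h$ is chordal.

*Proof.* If the first assertion fails, deleting the hubs leaves two band atoms in one component. This contradicts Lemma 5.1.

The second assertion is clear if $A$ is a wheel. Suppose $A$ is a band and $A-h$ has a hole. This hole lies in an atom $A'\subseteq A-h$ of $G-h$. As $A-h$ is connected, $A'$ is in the same component as the band atom $B^\circ$. So $A'$ is a wheel, say with hub $v$.

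By (II), $N_A(v)$ is the rim of $A'$. Thus $v$ is not adjacent to $h$, and lies in neither $K(A,B)$ nor $B$. A path from $B^\circ$ to $K(A,B)-h$, continued in $A-h$, reaches the rim of $A'$ without using $v$. This contradicts the first assertion, applied in $G-h$. ∎

**Lemma 6.2.** Let $Q$ be a band with a circulation, and suppose $Q-h$ is chordal.

1. All edges at $h$ are hole edges. The in-neighbourhood $L$ and out-neighbourhood $R$ of $h$ are cliques.
2. For each $u\in L$, the circulation extends to a 1-perfect orientation with $N^+(u)=\{h\}$.
3. The reverse of the circulation is a circulation.

*Proof.* Every vertex lies on a hole, and every hole contains $h$. So all edges at $h$ are hole edges. A circular-arc model and its reflection now show that $N(h)$ is a union of two cliques. Each has size at most 2.

Take a 1-perfect orientation giving the circulation. Then $R$ is a clique. Lemma 2.1, applied to the connected set $Q-(R+h)$, shows that $L$ is connected. So $L$ is a clique if $|L|\le2$. If $|L|\ge3$, then $R=\{r\}$. Every vertex of $L$ lies on a hole through $h,r$, and so is nonadjacent to $r$. Then $L$ lies in one of the two cliques, which is impossible.

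For 2, take a perfect elimination ordering of $Q-h$ ending with $L$, with $u$ last. Orient edges from earlier to later, and add $L\to h\to R$. This orientation is 1-perfect. It agrees with the circulation because all holes are directed and contain $h$. Exchanging $L$ and $R$ proves 3. ∎

A wheel piece $W$, with hub $h$ and rim $Z$, is **tied to** another piece $A$ **at** $u$ if $h,u\in A^\circ$ and some path of $G-h$ from $Z$ to $u$ meets $A$ only in $u$. In that case $u,h\in K(A,W)$. By the two lemmas, $A^\circ-h$ is chordal and $uh$ is a hole edge of $A$.

A walk $v_0\dots v_m$ with $m\ge2$ is *divergent* if every three consecutive vertices form an induced path, $v_1\to v_0$, and $v_{m-1}\to v_m$. A full orientation is 1-perfect exactly when it has no divergent walk. The next lemma uses the usual propagation argument for 2-SAT.

**Lemma 6.3.** Consider a partial orientation that orients all hole edges. A shortest divergent walk is an induced path whose inner edges are unoriented. If there is no divergent walk, the orientation extends to a 1-perfect one.

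*Proof.* An oriented inner edge gives a shorter divergent walk. If the walk is not an induced path, choose equal or adjacent $v_i,v_j$ with $j-i\ge2$ minimum. Then $v_i\dots v_j$ is a hole containing an inner edge, a contradiction.

For the extension, let $uv$ be unoriented. Suppose each direction creates a divergent walk. Shortest such walks are induced paths, so each uses $uv$ at exactly one end. Overlapping them along $uv$ gives a divergent walk for the old orientation. So one direction is safe, and we continue edge by edge. ∎

**Proof of Theorem 1(c).**

*Necessity.* Suppose (★) fails for $W,A,u$, so $h\to u$. Let $R$ be an induced path witnessing this, from $u$ to $e=e(W,A)$. Let $u\to s$ follow $h\to u$ on a hole of $A$, and let $e\to t$ be a rim arc of $W$.

As $s$ is not adjacent to $h$, we have $s\notin K(A,W)$. By the choice of $e$, we have $t\notin K(W,A)$, so $t\notin A$. Both $R-u$ and $t$ lie in the component of $G-A$ containing $W\setminus A$. Hence $s$ has no neighbour among them.

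Let $C'$ be the component of $G-W$ containing $A\setminus W$. The induced path $R$ lies in $N[C']$, where the only possible neighbours of $t$ are $e,h$. Thus $sRt$ is divergent, and the circulations do not extend to a 1-perfect orientation.

*Sufficiency.* Assume (★), and orient only the hole edges. By Lemma 6.3, it suffices to exclude a divergent induced path $P=v_0\dots v_m$ with no inner hole edge. Let its first and last arcs belong to the circulations of $A$ and $W$. These pieces differ, since otherwise convexity would put $P$ inside a piece whose circulation extends.

Being induced, $P$ avoids the hubs of $A$ and $W$. By Lemma 6.1 and symmetry, $W$ is a wheel with hub $h\in A^\circ$, and $A^\circ-h$ is chordal.

By convexity, $P\cap W$ is a subpath of the rim, so it equals $v_{m-1}v_m$. Thus $v_{m-1}\in K(W,A)$ and $e(W,A)\in\{v_{m-1},v_m\}$, with $e(W,A)=v_m$ if $v_m\in A$. Also, $P\cap A$ is an initial subpath, ending at some $u\ne v_0$. The part of $P$ from $e(W,A)$ to $u$ shows, by (★), that $u\to h$.

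Extend the circulation of $A^\circ$ so that $N^+(u)=\{h\}$, using Lemma 6.2. The arc $v_1\to v_0$ forces all edges of $P\cap A$ to point towards $v_0$. So $u$ has an out-neighbour on $P$, a contradiction. ∎

## 7. Finitely many obstructions

We prove Theorem 1(d). Let $G$ be K₅-minor-free and not 1-p.o., with all proper induced minors 1-p.o. We show $|V(G)|\le51$. We may assume that $G$ is $\mathcal F$-free.

The graph $G$ is 2-connected. Otherwise, take circulations from 1-perfect orientations of its blocks. A violation of (★) gives a divergent walk in $A\cup W\cup R$, as above. This subgraph lies in one block, a contradiction.

By 2-connectivity and Lemma 6.1, distinct wheel pieces have distinct hubs. Also, if there is a band piece, every wheel piece is tied to it.

If every piece had a circulation with $u\to h$ for all ties to it, (★) would hold. Circulations of pieces with ties can be reversed. So some piece $A$, with a fixed circulation, has two *opposite* ties: a wheel $W$ with hub $h$ and rim $Z$ tied at $u$, and a wheel $W'$ with hub $h'$ and rim $Z'$ tied at $u'$, such that
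$$u\to h,\qquad h'\to u'.$$

**Claim.** For any opposite ties with $W\ne W'$, we have $u=h'$ and $u'=h$.

Every hole of $A$ contains $h,h'$. So if $hh'$ is an edge, it lies in no triangle of $A^\circ$. If $h'\to h$, considering holes through $u$ and $u'$ proves the claim.

Otherwise $u\neq h'$ and $u'\neq h$. Then $h'\notin K(A,W)$ and $h\notin K(A,W')$, so neither hub is on the other rim. On a hole through $u$, the directed segment from $h'$ to $h$ has an interior ending at $u$. By Lemma 6.2, this interior starts at $u'$ or a neighbour of $u'$. Together with the tie paths, it joins $Z$ to $Z'$ avoiding $h,h'$. This contradicts Lemma 6.1 and proves the claim.

### Case 1: $W=W'$

Here $u,h,u'$ form a triangle, so $A$ is a band and $K(A,W)=\{u,h,u'\}$. Take holes $Z_1\ni u$ and $Z_2\ni u'$ in $A$. By Lemma 6.2, $u'$ is adjacent to both ends of the path $Z_1-h$. Chordality of $A-h$ and (II) give $N_A(u')=Z_1$. Similarly, $N_A(u)=Z_2$.

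Thus $Z_1\cap Z_2=\{h,m\}$, where $m$ is adjacent to $u,u'$. No edge joins the paths $Z_1-\{h,u,m\}$ and $Z_2-\{h,u',m\}$, since it would give a hole avoiding $h$.

Any other wheel piece would have a tie opposite to one of the ties of $W$. By the claim its hub would be $u$ or $u'$, but neither lies on all holes of $A$. So $A,W$ are the only pieces.

If $u\in Z$, directing $Z$ so that $e(W,A)=u$ satisfies (★). If $u'\in Z$, do the same with $u'$ after reversing the circulation of $A$. Hence $Z\cap A=\emptyset$.

Contract the component of $G-A$ containing $Z$ onto $Z$. Now $u,u'$ both have neighbours on $Z$, all within one rim edge. Keep only $Z\cup Z_1\cup Z_2$. Shorten $Z$ to length 4, and contract the two paths above to vertices $r_1,r_2$. The result has ten vertices.

In a 1-perfect orientation of it, $u$ and $u'$ have out-neighbours on $Z$, by Lemma 2.1. This forces $m\to u$ and $m\to u'$. The directed holes then give $h\to r_1$ and $h\to r_2$, although $r_1,r_2$ are nonadjacent. So $|V(G)|\le10$.

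### Case 2: $W\ne W'$

Write $a=u=h'$ and $b=u'=h$. Denote the two wheels by $W_a,W_b$ according to their hubs, and their rims by $Z_a,Z_b$.

We first restate (★) for a piece $B$ that is a wheel or a hole. Suppose a wheel $B'$ with hub $g'$ is tied to $B$ at $v$. Then $K(B,B')\cap B^\circ=\{v,g'\}$, so $v$ is unique. The path required in (★) exists unless $e(B',B)$ is the hub of $B$. Hence the condition is:

**(★★)** If $B$ has no hub on the rim of $B'$, require $v\to g'$. If its hub $g$ is on that rim, then $B$ is also tied to $B'$, at a unique vertex $v'$, and we require $v\to g'$ or $v'\to g$.

We find a family $\mathcal A$ of at most six pieces, all wheels or holes, whose conditions (★★) cannot all be satisfied.

**Finding the family.** Suppose first that $A$ has no hub on $Z_a\cup Z_b$. Then $W_a,W_b$ meet $A$ only within $\{a,b\}$. Delete all of $A$ except one hole through $ab$. Both ties survive and require opposite directions of $ab$. By minimality, $A$ is that hole. Take $\mathcal A=\{A,W_a,W_b\}$.

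Otherwise, by symmetry, $A$ is a wheel with hub $c\in Z_b$. There is no band piece, since each of its holes would contain the triangle $abc$.

Consider any further wheel piece $W^*$, with hub $h^*$ and rim $Z^*$. By the claim it is not tied to $A$. Lemma 6.1 therefore gives:

(‡) If a path avoiding $c,h^*$ joins $Z^*$ to $A^\circ$, then $c\in Z^*$.

Take a shortest path in $G-h^*$ from $Z^*$ to $\{a,b,c\}$. If it ends at $a$ or $b$, then $c\in Z^*$ by (‡). In every case, some path $R$ joins $Z^*$ to $c$ avoiding $a,b,h^*$. Lemma 6.1, applied to $W^*,W_b$, gives $b\in Z^*$ or $h^*\in Z_b$.

* If $b\in Z^*$, then $bc$ is an edge of $Z^*$ by (‡). This holds for at most one wheel piece.
* If $h^*\in Z_b$, let $z$ be the first vertex of $R$ on $Z_b$. If $z=c$, then $c,h^*\in K(W_b,W^*)$. Otherwise, follow $R$ to $z$ and then step to $b$; now (‡) gives $c\in Z^*$. Either way, $h^*$ is one of the two neighbours of $c$ on $Z_b$.

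So there are at most six pieces. Let $\mathcal A$ consist of all of them.

**Bounding the size.** Let $S$ be the set of hubs of members of $\mathcal A$. Suppose an edge with no end in $S$ lies either in no member of $\mathcal A$, or in a core of length at least 5. In the latter case it lies in only one member. Contract it.

By Lemma 2.2 and the remark after it, the members remain distinct pieces, all wheels or holes. Which hubs lie on which cores is unchanged. Every tie persists at the corresponding vertex, because its path still avoids the two hubs and the image of the separating clique still separates. So the unsatisfiable conditions (★★) persist. This contradicts minimality.

Consequently, each core of a member of $\mathcal A$ either has length 4, or has an end in $S$ on every edge. A core contains at most five vertices of $S$, so it has at most five vertices outside $S$.

Every vertex outside the members of $\mathcal A$ has all its neighbours in $S$. Keeping one such common neighbour for each pair in $S$ that has one preserves all ties. By minimality, there are at most $\binom62=15$ such vertices. Therefore
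$$|V(G)|\le 6+6\cdot5+15=51.\qquad∎$$

## References

* [BHP] J. Bang-Jensen, J. Huang, E. Prisner, *In-tournament digraphs*, J. Combin. Theory Ser. B, 1993.
* [BHKM] B. Brešar, T. R. Hartinger, T. Kos, M. Milanič, *1-perfectly orientable K₄-minor-free and outerplanar graphs*, arXiv:1604.04598.
* [DMS1] C. Dallard, M. Milanič, K. Štorgel, *Treewidth versus clique number. I*, SIAM J. Discrete Math., 2021.
* [DMS3] C. Dallard, M. Milanič, K. Štorgel, *Treewidth versus clique number. III*, J. Combin. Theory Ser. B, 2024.
* [HM] T. R. Hartinger, M. Milanič, *Partial characterizations of 1-perfectly orientable graphs*, J. Graph Theory, 2017.
* [MPPV] M. Milanič, I. Penev, N. Pivač, K. Vušković, *Bisimplicial separators*, J. Graph Theory, 2024.
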